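# A short proof of global existence and decay for compressible MHD with slip boundary conditions in an exterior domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Luo and Zhong proved global existence, higher regularity and decay of small solutions of the full compressible MHD system outside a simply connected obstacle, with Navier-slip and perfectly conducting boundary conditions. We give a short proof of all three results. The effective viscous flux makes the pressure a lower-order term in a self-adjoint parabolic system, so two $L^2$ identities and one transport inequality close the estimate. We include local existence and uniqueness, and we raise all the decay rates to $t^{-1/2}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth connected exterior domain with first Betti number zero. This holds when the obstacle is simply connected. We consider

$$
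\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\operatorname{div}u+\nabla p=\operatorname{curl}H\times H,\\
&c_v\rho(\mathcal T_t+u\cdot\nabla\mathcal T)+p\operatorname{div}u=\kappa\Delta\mathcal T+\Phi,\\
&H_t-\eta\Delta H=\operatorname{curl}(u\times H),\qquad \operatorname{div}H=0,
\end{aligned}\tag{1.1}
$$

where $p=R\rho\mathcal T$ and $\Phi=\lambda(\operatorname{div}u)^2+\frac\mu2|\nabla u+\nabla u^{\top}|^2+\eta|\operatorname{curl}H|^2$. The constants $R,c_v,\kappa,\eta,\mu$ and $\nu:=2\mu+\lambda$ are positive. On $\partial\Omega$ we impose

$$
u\cdot n=H\cdot n=0,\qquad \operatorname{curl}u\times n=\operatorname{curl}H\times n=0,\qquad \partial_n\mathcal T=0.\tag{1.2}
$$

Put
$$q=\rho-1,\qquad \theta=\sqrt{c_v}\,(\mathcal T-1),\qquad v=(u,\theta,H),\qquad U=(q,v).$$
We write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let
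$$V=V_1=\{v\in H^1:\ u\cdot n=H\cdot n=0\},\qquad V_2=\{v\in H^2:\ (1.2)\text{ holds}\}.$$

Throughout, $k\in\{1,2\}$. **Terms in double brackets $[\![\cdots]\!]$ are present only when $k=2$.**

The equations determine $v_1:=v_t(0)$ from the data $U_0$. We call $U_0$ *compatible* if $\operatorname{div}H_0=0$, $v_0\in V_2$ and $v_1\in V_k$. These conditions are necessary for a solution in the class (1.3) below.

**Theorem.** *There are $\varepsilon_0,C>0$ such that, if $U_0$ is compatible and*
$$I:=\|q_0\|_{k+1}+\|v_0\|_{k+2}\le\varepsilon_0,$$
*then (1.1)–(1.2) has a unique solution with data $U_0$ in the class*
$$
q\in C([0,\infty);H^{k+1}),\qquad v\in C([0,\infty);H^{k+2}),\qquad U\in C^1([0,\infty);H^k).\tag{1.3}
$$
*It satisfies*
$$
\begin{aligned}
&\sup_{t\ge0}\Big(\|q\|_{k+1}^2+\|v\|_{k+2}^2+\|U_t\|_k^2+[\![\,\|U_{tt}\|^2\,]\!]\Big)\\
&\quad+\int_0^\infty\Big(\|\nabla q\|_k^2+\|\nabla v\|_{k+1}^2+\|q_t\|_k^2+\|v_t\|_{k+1}^2+\|U_{tt}\|_{k-1}^2\Big)dt\le CI^2
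\end{aligned}\tag{1.4}
$$
*and*
$$
\|U_t(t)\|+\|\nabla U(t)\|_1+\|U(t)\|_{L^\infty}\le CI(1+t)^{-1/2}.\tag{1.5}
$$

### Previous results

Existence, uniqueness and the energy bound for $k=1$ and $k=2$ are Theorems 1.1 and 1.2 of Liu, Luo and Zhong [LLZ]. Those statements print the energy inequality with constant $1$ on the right. What is proved there (Propositions 3.1 and 4.1) has a constant $C$, as in (1.4), and our appendix shows that the constant is needed. For $k=2$, their Theorem 1.3 gives
$$
\|U_t\|=O(t^{-1/2}),\qquad \|\nabla U\|+\|\nabla^2v\|+\|v\|_{L^\infty}=O(t^{-1/4}),\qquad \|q\|_{L^\infty}=O(t^{-1/8}).
$$

Theirs is the only proof of these statements that I know. It follows the energy method of Matsumura and Nishida [MN] and the decay argument of Deckelnick [De]. It uses fourteen lemmas for the a priori bounds and four for decay, quotes exterior Lamé and Stokes estimates, and takes local well-posedness as standard.

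Later work on exterior slip problems treats a different regime: small energy, with large oscillations and vacuum. See [CLL, LLL] for Navier–Stokes, [CHS] for barotropic MHD and [CPW] for (1.1). Shibata [Sh] treats the barotropic no-slip problem by $L_p$–$L_q$ maximal regularity.

### What is new

1. **One short a priori estimate covers both regularity levels** (Section 3). The density is bounded by norms of $v$ one derivative below those that the heat equation supplies. Interpolation then removes the whole coupling. No higher-order energy identities for the coupled system, vorticity equations, Stokes estimates or tangential–normal decompositions are needed.
2. **The decay is faster.** Estimate (1.5) replaces the exponents $1/4$ and $1/8$ by $1/2$, and it holds already for $k=1$.
3. **The proof includes local existence and uniqueness.** Its only inputs are the textbook facts (F1)–(F4) below.

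The ingredients are classical. The effective viscous flux is familiar from Hoff [Ho]. Haspot [Ha] used the resulting density damping in small-data theory. Flux estimates under slip conditions appear in [CL, CLL, CHS, LLL]. Section 4 uses the usual scheme of boundedness in a high norm and contraction in a low norm [Ma].

## 2. Set-up and tools

Constants implicit in $\lesssim$ depend only on $\Omega$ and the physical parameters, and never on $T$. We abbreviate $L^p(0,T;E)$ to $L^pE$ and $C([0,T];E)$ to $CE$. The space $V$ carries the $H^1$ norm, and $V\subset L^2\subset V'$.

### 2.1. Standard facts

**(F1) Sobolev inequalities.** For functions in the indicated Sobolev spaces and $j=0,1,2$,
$$
\|a\|_{L^6}\lesssim\|\nabla a\|,\quad \|a\|_{L^\infty}\lesssim\|\nabla a\|_1,\quad \|az\|\lesssim\|a\|_1\|z\|_1,\quad \|az\|_j\lesssim\|\nabla a\|_1\|z\|_j .
$$
We also use the interpolation inequality $\|z\|_m\le\epsilon\|z\|_{m+1}+C_\epsilon\|z\|$. If $z\in L^2H^{k+1}$ and $z_t\in L^2H^{k-1}$, then $z\in CH^k$ and
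$$\|z\|_{L^\infty H^k}^2\lesssim\|z(0)\|_k^2+\|z\|_{L^2H^{k+1}}\|z_t\|_{L^2H^{k-1}}.$$

**(F2) Div–curl regularity.** Suppose $w\in L^2$, $\operatorname{div}w,\operatorname{curl}w\in H^j$, and either $w\cdot n=0$ or $w\times n=0$. Then $w\in H^{j+1}$ and
$$\|\nabla w\|_j\lesssim\|\operatorname{div}w\|_j+\|\operatorname{curl}w\|_j+\|w\|_{L^2(\Omega_0)},$$
where $\Omega_0$ is the intersection of $\Omega$ with a fixed large ball. For bounded domains see [ABDG, §2]. The exterior case follows by a cut-off, the Fourier transform on $\mathbb R^3$, and induction on $j$.

**(F3) The abstract heat equation** ([LM, Ch. 3], or the spectral theorem). Let $A\ge0$ be self-adjoint on $L^2$ with form domain $V$. For $z(0)\in L^2$ and $h\in L^2V'$, the equation $z_t+Az=h$ has a unique solution in $CL^2\cap L^2V$, and
$$
\|z\|_W:=\|z\|_{L^\infty L^2}+\|z\|_{L^2V}+\|z_t\|_{L^2V'}\lesssim\|z(0)\|+\|h\|_{L^2V'}+\|z\|_{L^2L^2}.\tag{2.1}
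$$
If $z(0)\in V$ and $h\in L^2L^2$, then
$$
\|z_t\|_{L^2L^2}\lesssim\|z(0)\|_1+\|h\|_{L^2L^2}.\tag{2.2}
$$

**(F4) Transport on $\mathbb R^3$** [BCD, §3.2]. If $w\in L^\infty H^{k+2}$, $h\in L^1H^{k+1}$ and $q(0)\in H^{k+1}$, then $q_t+w\cdot\nabla q=h$ has a unique solution in $CH^{k+1}$.

### 2.2. The equations

Put $\beta=R/\sqrt{c_v}$ and $\kappa'=\kappa/c_v$, so that $p=R+Rq+\beta\theta+\beta q\theta$. Apart from the constraint $\operatorname{div}H=0$, which we recover in Section 4, the problem is
$$
q_t+\operatorname{div}(qu)=-\operatorname{div}u,\qquad v_t+Av+BU=f(U),\qquad v(t)\in V_2 .\tag{2.3}
$$
Here
$$
\begin{aligned}
Av&=(Lu,\,-\kappa'\Delta\theta,\,-\eta\Delta H),\qquad Lu=\mu\operatorname{curl}\operatorname{curl}u-\nu\nabla\operatorname{div}u,\\
BU&=(R\nabla q+\beta\nabla\theta,\ \beta\operatorname{div}u,\ 0),
\end{aligned}
$$
and $f=(f_1,f_2,f_3)$ is given by
$$
\begin{aligned}
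f_1&=-qu_t-\beta\nabla(q\theta)-\rho u\cdot\nabla u+\operatorname{curl}H\times H,\\
f_2&=-q\theta_t-\rho u\cdot\nabla\theta+c_v^{-1/2}\big(\Phi-(p-R)\operatorname{div}u\big),\\
f_3&=\operatorname{curl}(u\times H).
\end{aligned}
$$
Thus $f$ is a linear combination of monomials
$$
az\ \text{ and }\ aa'z,\qquad a,a'\text{ components of }(U,\nabla v),\quad z\text{ a component of }(\nabla U,v_t).\tag{2.4}
$$

If $\|q\|_{k+1}+\|u\|_2\lesssim1$, the equation $q_t=-\operatorname{div}(\rho u)$ and (F1) give
$$
\|q_t\|\lesssim\|\nabla u\|,\qquad\|q_t\|_k\lesssim\|\nabla u\|_k,\qquad \|q_{tt}\|_{k-1}\lesssim\|u_t\|_k+\|\nabla u\|_k.\tag{2.5}
$$

### 2.3. The operator $A$

The boundary conditions enter through the orthogonality relation
$$
(\operatorname{curl}\omega,\nabla\psi)=0\qquad\text{for }\omega,\psi\in H^1\text{ with }\omega\times n=0.\tag{2.6}
$$

**Lemma 1.** *Let $j\in\{0,1,2\}$.*

(a) *If $\omega,F\in H^1$, $\omega\times n=0$ and $\operatorname{curl}\omega-\nabla F=g\in H^j$, then $\|\operatorname{curl}\omega\|_j+\|\nabla F\|_j\lesssim\|g\|_j$.*

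(b) *$A$ is self-adjoint with domain $V_2$ and form domain $V$, and $(Av,v)\simeq\|\nabla v\|^2$. If $v\in V_2$ and $Av\in H^j$, then*
$$
\|\nabla v\|_{j+1}\lesssim\|Av\|_j+\|\nabla v\|\lesssim\|Av\|_j+\|v\|.\tag{2.7}
$$

*Proof.* (a) By (2.6), $y=\operatorname{curl}\omega$ satisfies $\operatorname{div}y=0$, $y\cdot n=0$ and $\|y\|\le\|g\|$. Also $\operatorname{curl}y=\operatorname{curl}g$. Apply (F2) if $j\ge1$.

(b) We treat $L$. The operator $-\eta\Delta$ is the case $\mu=\nu=\eta$. For the Neumann Laplacian, use Lax–Milgram and apply (F2) to $\nabla\theta$.

*Coercivity* (due to von Wahl [vW]). The form of $L$ is $\mu\|\operatorname{curl}u\|^2+\nu\|\operatorname{div}u\|^2$. Suppose it does not control $\|\nabla u\|^2$ for $u\in H^1$ with $u\cdot n=0$. Then (F2) and Rellich's theorem produce a nonzero $w\in L^6$ with $\operatorname{div}w=0$, $\operatorname{curl}w=0$ and $w\cdot n=0$.

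The Betti number vanishes, so $w=\nabla\phi$ with $\phi$ harmonic and $\partial_n\phi=0$. Since $\nabla\phi\in L^6$, expansion in spherical harmonics gives $\phi=c+O(|x|^{-1})$ and $\nabla\phi=O(|x|^{-2})$. Green's formula yields $w=0$, a contradiction.

*Regularity.* Let $u\in L^2$ satisfy the boundary conditions, with $\operatorname{div}u,\operatorname{curl}u\in H^1$ and $Lu\in H^j$. Part (a) bounds $\operatorname{curl}\operatorname{curl}u$ and $\nabla\operatorname{div}u$ in $H^j$. Apply (F2) to $\operatorname{curl}u$ and then to $u$, using $\|u\|_{L^2(\Omega_0)}\lesssim\|\nabla u\|$. This gives the first inequality in (2.7). The second follows from $\|\nabla v\|^2\lesssim(Av,v)$.

*Self-adjointness.* Given $g\in L^2$, use Lax–Milgram to find $d\in H^1$ and then $u\in H(\operatorname{curl})$ such that
$$
\begin{aligned}
(d,\psi)+\nu(\nabla d,\nabla\psi)&=-(g,\nabla\psi)&&\text{for all }\psi\in H^1,\\
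(u,\varphi)+\mu(\operatorname{curl}u,\operatorname{curl}\varphi)&=(g+\nu\nabla d,\varphi)&&\text{for all }\varphi\in H(\operatorname{curl}).
\end{aligned}
$$
Taking $\varphi=\nabla\psi$ shows that $\operatorname{div}u=d$ and $u\cdot n=0$. The second equation then says that $u+Lu=g$ and $\operatorname{curl}u\times n=0$. By (F2), $\operatorname{curl}u\in H^1$ and $u\in H^2$.

So $1+A$ maps $V_2$ onto $L^2$. Hence $A$ is the self-adjoint operator associated with its closed form on $V$. ∎

### 2.4. Norms and three routine estimates

On a finite interval $[0,T]$, put $|z|_j=\|z\|_{L^\infty H^j}+\|z\|_{L^2H^j}$ and
$$
\begin{aligned}
\|q\|_Q&=\|q\|_{L^\infty L^2}+|\nabla q|_k+|q_t|_k+|q_{tt}|_{k-1},\\
\|v\|_P&=\|v\|_{L^\infty L^2}+|\nabla v|_{k+1}+\|v_t\|_{L^\infty H^k}+\|v_t\|_{L^2H^{k+1}}+\|v_{tt}\|_{L^2L^2}+[\![\,\|v_{tt}\|_W]\!],\\
\|g\|_Y&=|g|_k+\|g_t\|_{L^2H^{k-1}}+[\![\,\|g_t(0)\|+\|g_{tt}\|_{L^2V'}]\!],\\
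\ell(v)&=\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}+\|v_t\|_{L^2L^2}.
\end{aligned}
$$
Elements of $P$ are required to take values in $V_2$. The square of
$$X=X(T):=\|q\|_Q+\|v\|_P$$
controls the left side of (1.4) on $[0,T]$.

When $u\cdot n=0$, integration by parts gives $\|BU\|_{V'}\lesssim\|U\|$. Therefore
$$
\|BU\|_Y\lesssim|\nabla U|_k+\|U_t\|_{L^2H^k}+[\![\,\|U_t(0)\|_1+\|U_{tt}\|_{L^2L^2}]\!].\tag{2.8}
$$
For small $I$, the equations at $t=0$ and (F1) give $\|U_t(0)\|_k\lesssim I$.

**Lemma 2 (heat equation).** *Let $g\in Y$, $v_0\in V_2\cap H^{k+2}$ and $v_1:=g(0)-Av_0\in V_k$. The solution of $v_t+Av=g$, $v(0)=v_0$, lies in $P$, has $v_t\in CH^k$, and satisfies*
$$\|v\|_P\lesssim\|v_0\|_{k+2}+\|g\|_Y+\ell(v).$$
*If $g\in CH^k$, then $v\in CH^{k+2}$.*

*Proof.* Let $z$ solve $z_t+Az=g_t$ with $z(0)=v_1$. By uniqueness $v=v_0+\int_0^tz$, so (2.2) bounds $v_{tt}$ in $L^2L^2$.

If $k=2$, the same argument identifies $v_{tt}$ with the solution having source $g_{tt}$ and initial value $g_t(0)-Av_1\in L^2$. Then (2.1) bounds $\|v_{tt}\|_W$.

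In both cases $Av_t=g_t-v_{tt}$ is bounded in $L^2H^{k-1}$. So (2.7) bounds $v_t$ in $L^2H^{k+1}$, and (F1) bounds it in $CH^k$. Finally apply (2.7) to $Av=g-v_t$. ∎

**Lemma 3 (transport).** *Let $u$ be the velocity component of an element of $P$, let $h\in L^\infty H^{k+1}$, and let $q(0)\in H^{k+1}$. Then $q_t+\operatorname{div}(qu)=h$ has a unique solution $q\in CH^{k+1}$, and*
$$
\frac d{dt}\|q\|^2=2(h,q)-\int q^2\operatorname{div}u,\tag{2.9}
$$
$$
\frac d{dt}\|\nabla q\|_k^2\le 2(\nabla h,\nabla q)_{H^k}+C\|\nabla u\|_{k+1}\|\nabla q\|_k^2.\tag{2.10}
$$

*Proof.* Extend $u,h,q(0)$ to $\mathbb R^3$ and use (F4). The term $q\operatorname{div}u$ is a bounded perturbation on $H^{k+1}$.

Since $u\cdot n=0$, the $C^1$ flow of $u$ preserves $\Omega$. Changing variables along it gives
$$\frac d{dt}\|z\|^2=2(z_t+u\cdot\nabla z,z)+\int z^2\operatorname{div}u$$
whenever $z\in CL^2$ and $z_t+u\cdot\nabla z\in L^2L^2$. The choice $z=q$ gives (2.9) and uniqueness.

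For (2.10), take $z=\partial^\alpha q$ with $1\le|\alpha|\le k+1$. The commutator $\partial^\alpha\operatorname{div}(qu)-u\cdot\nabla\partial^\alpha q$ consists of $q\,\partial^\alpha\operatorname{div}u$ and terms $\nabla^i(\nabla u)\,\nabla^j(\nabla q)$ with $i+j\le k$. By (F1), its $L^2$ norm is $\lesssim\|\nabla u\|_{k+1}\|\nabla q\|_k$. ∎

**Lemma 4 (products).** *If $U\in Q\times P$ and $X\le1$, then $\|f(U)\|_Y\lesssim X^2$.*

*Proof.* Each factor $a$ in (2.4) satisfies
$$\|a\|_{L^\infty H^2}+\|a_t\|_{L^2H^k}+[\![\,\|a_t\|_{L^\infty H^1}+\|a_{tt}\|_{L^2L^2}]\!]\lesssim X.$$
By (F1),
$$
\begin{aligned}
\|az\|_k&\lesssim\|a\|_2\|z\|_k,\\
\|(az)_t\|_{j-1}&\lesssim\|a_t\|_j\|z\|_j+\|a\|_2\|z_t\|_{j-1}\qquad(1\le j\le k),\\
\|(az)_{tt}\|&\lesssim\|a_{tt}\|\|z\|_2+\|a_t\|_1\|z_t\|_1+\|a\|_2\|z_{tt}\|\qquad(k=2).
\end{aligned}
$$
So multiplication by $a$ has operator norm $\lesssim X$ for
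$$\|z\|_*=|z|_k+\|z_t\|_{L^2H^{k-1}}+[\![\,\|z_t\|_{L^\infty L^2}+\|z_{tt}\|_{L^2L^2}]\!],$$
and this norm dominates that of $Y$.

Each factor $z$ in (2.4) has $\|z\|_*\lesssim X$, with one exception: for $k=2$, $v_{ttt}$ lies only in $L^2V'$. This affects only the term $q\,(u_{ttt},\theta_{ttt},0)$ of $f_{tt}$. Multiplication by the scalar $q$ maps $V$ to $V$ with norm $\lesssim\|q\|_2$, and by duality the same holds on $V'$. So this term is $\lesssim X^2$ in $L^2V'$. ∎

## 3. The a priori estimate

**Proposition 5.** *If $U\in Q\times P$ solves (2.3) on $[0,T]$, with $I$ small and $X\le1$, then*
$$X\le C_1(I+X^{3/2}),$$
*where $C_1$ does not depend on $T$.*

*Proof.* Put $K=I+X^{3/2}$. By Lemma 4, $\|f\|_Y\lesssim K$.

**Step 1: two $L^2$ identities.** Test (2.3) with $(Rq,v)$. The linear coupling terms cancel, leaving
$$
\frac12\frac d{dt}\big(R\|q\|^2+\|v\|^2\big)+(Av,v)=(f,v)-\frac R2\int q^2\operatorname{div}u .
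$$
By (2.4), the right side is at most
$$C\|(U,\nabla v)\|_{L^3}\,\|(\nabla U,v_t)\|\,\|U\|_{L^6}\lesssim X\|(\nabla U,v_t)\|^2,$$
whose time integral is $\lesssim X^3$. Hence $\|U\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}\lesssim K$.

Next test the equation for $v$ with $v_t$:
$$
\|v_t\|^2+\frac d{dt}\Big(\frac12(Av,v)-R(q,\operatorname{div}u)\Big)=(f,v_t)-\beta(\nabla\theta,u_t)-(\beta\theta_t+Rq_t,\operatorname{div}u).
$$
By (2.5), the right side is at most $\frac12\|v_t\|^2+C(\|f\|^2+\|\nabla v\|^2)$. The differentiated quantity is at least $-C\|q\|^2$. Integrating, we obtain
$$
\|q\|_{L^\infty L^2}+\ell(v)\lesssim K.\tag{3.1}
$$

**Step 2: the coupling is of lower order.** We bound $q$ and $BU$ in terms of
$$S=|\nabla v|_k+\|v_t\|_{L^2H^k},$$
which has one space derivative fewer than $\|v\|_P$.

Let $F=\nu\operatorname{div}u-Rq$. The momentum and continuity equations read
$$
\mu\operatorname{curl}\operatorname{curl}u-\nabla F=f_1-u_t-\beta\nabla\theta,\qquad
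q_t+\operatorname{div}(qu)=-\frac R\nu q-\frac F\nu .
$$
Lemma 1(a), applied to the first equation, bounds $\|\nabla F\|_k$. Then (2.10), applied to the second, gives
$$
\frac d{dt}\|\nabla q\|_k^2+\frac R\nu\|\nabla q\|_k^2\lesssim\|u_t\|_k^2+\|\nabla\theta\|_k^2+\|f\|_k^2+\|\nabla u\|_{k+1}\|\nabla q\|_k^2 .\tag{3.2}
$$
Hence $|\nabla q|_k\lesssim K+S$.

By (2.5), $|q_t|_k+\|q_{tt}\|_{L^2L^2}\lesssim S$. If $k=2$, the equation $v_{tt}=f_t-Av_t-BU_t$ also gives $\|v_{tt}\|_{L^2L^2}\lesssim K+S$. So (2.8) yields
$$\|BU\|_Y\lesssim K+S.$$

**Step 3: interpolation.** Lemma 2 with $g=f-BU$, together with (3.1), gives $\|v\|_P\lesssim K+S$. By interpolation,
$$S\le\epsilon\|v\|_P+C_\epsilon\,\ell(v).$$
Taking $\epsilon$ small, we get $\|v\|_P\lesssim K$. Then (3.1), Step 2 and (2.5) give $\|q\|_Q\lesssim K$. ∎

## 4. Existence and uniqueness

**Proposition 6.** *There are $\tau,r_0>0$ with the following properties.*

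(a) *For compatible data with $I$ small, (1.1)–(1.2) has a solution on $[0,\tau]$ with the regularity (1.3) and with $X(\tau)\lesssim I$. The state $U(\tau)$ is compatible.*

(b) *Let two solutions on an interval $[s,s']$ of length at most $\tau$ have the regularity (1.3) with $k=1$. If both satisfy $\|q\|_2+\|v\|_3+\|v_t\|_1\le r_0$, then their difference $\delta U$ satisfies, on that interval,*
$$\|\delta q\|_{L^\infty L^2}+\|\delta v\|_W\lesssim\|\delta U(s)\|.$$

*Proof.* On $[0,\tau]$ with $\tau\le1$ we have $\ell(v)\lesssim\|v_0\|+\tau^{1/2}\|v\|_P$ and $\|z\|_{L^2L^2}\le\tau^{1/2}\|z\|_W$. For small $\tau$ we may therefore drop the last terms in Lemma 2 and in (2.1).

Let $r=MI$, where $M\ge1$ is a large constant and $I$ is so small that $r$ is small. Set
$$\mathcal B=\{\bar v\in P:\ \bar v(0)=v_0,\ \bar v_t(0)=v_1,\ \|\bar v\|_P\le r\}.$$
This set is nonempty, by Lemma 2 with $g\equiv v_1+Av_0$. By weak-$*$ compactness it is complete in the norm of $W$.

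Given $\bar v\in\mathcal B$, solve successively
$$
q_t+\operatorname{div}(q\bar u)=-\operatorname{div}\bar u,\qquad v_t+Av=g:=f(\bar U)-B\bar U,\quad\text{where }\bar U=(q,\bar v),
$$
with data $U_0$. Note that $g(0)-Av_0=v_1\in V_k$.

*The map $\bar v\mapsto v$ preserves $\mathcal B$.* Lemma 3 gives $\|q\|_{L^\infty H^{k+1}}\lesssim I+\tau r$, and then (2.5) gives $\|q\|_Q\lesssim r$. Integrating $\bar v_t$ in time gives $|\nabla\bar v|_k\lesssim I+\tau^{1/2}r$. The $L^2$-in-time norms in (2.8) are at most $\tau^{1/2}$ times the corresponding $L^\infty$ norms. Thus $\|B\bar U\|_Y\lesssim I+\tau^{1/2}r$. Lemmas 2 and 4 now give
$$\|v\|_P\le C(I+\tau^{1/2}r+r^2)\le r,$$
provided $M$ is large and $\tau,r$ are small.

*The map is a contraction.* Let $\delta$ denote the difference of the quantities belonging to two inputs $\bar v,\bar v'$. We allow different initial data, for use in (b). We have
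$$\delta q_t+\operatorname{div}(\delta q\,\bar u)=-\operatorname{div}\big((1+q')\,\delta\bar u\big).$$
Testing with $\delta q$ gives
$$
\|\delta q\|_{L^\infty L^2}\lesssim\|\delta q(0)\|+\tau^{1/2}\|\delta\bar v\|_W.\tag{4.1}
$$
Moreover $\|B\,\delta\bar U\|_{V'}\lesssim\|\delta\bar U\|$, and
$$\|\delta f\|_{V'}\lesssim r\big(\|\delta q\|+\|\delta\bar v\|_1+\|\delta\bar v_t\|_{V'}\big).$$
To check the last bound, consider the three kinds of terms in $f$.

- For the terms with a time derivative, $\|\delta q\,\bar v_t\|_{V'}\lesssim\|\delta q\|\|\bar v_t\|_1$ and $\|q'\delta\bar v_t\|_{V'}\lesssim\|q'\|_2\|\delta\bar v_t\|_{V'}$.
- The term $\nabla\delta(q\bar\theta)$ is bounded in $V'$ by $C\|\delta(q\bar\theta)\|$.
- The rest of $f$ is a polynomial in $(\bar U,\nabla\bar v)$ without constant or linear part. These arguments are $O(r)$ in $L^\infty$.

Now (2.1) and (4.1) give
$$
\|\delta v\|_W\lesssim\|\delta U(0)\|+(\tau^{1/2}+r)\|\delta\bar v\|_W.\tag{4.2}
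$$
For small $\tau$ and $r$ the map is a contraction, and its fixed point solves (2.3).

The derivation of (4.1)–(4.2) used only the bound $\|q\|_2+\|\bar v\|_3+\|\bar v_t\|_1\lesssim r$ for both inputs. Applying it to two solutions, with $\bar v=v$, proves (b).

*Regularity and the constraint.* At the fixed point, $U\in CH^{k+1}$, $v_t\in CH^k$ and $v\in L^\infty H^{k+2}$. By (F1), $q_t$ and $g$ lie in $CH^k$, so $v\in CH^{k+2}$ by Lemma 2. Since $V_k$ is closed in $H^k$, we also have $v_t(\tau)\in V_k$.

Finally,
$$H_t=\eta\nabla\operatorname{div}H-\operatorname{curl}\omega,\qquad \omega=\eta\operatorname{curl}H-u\times H,$$
and $\omega\times n=0$ by (1.2). Testing with $-\nabla\operatorname{div}H$ and using (2.6) shows that $\|\operatorname{div}H\|$ is nonincreasing. Hence $\operatorname{div}H=0$. ∎

**Proof of existence, uniqueness and (1.4).** For small $I$, Propositions 6(a) and 5 give a solution with $X(\tau)\le2C_1I$.

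Suppose it exists on $[0,j\tau]$ with $X(j\tau)\le2C_1I$. Extend it to $[0,(j+1)\tau]$ by Proposition 6(a). The values of $U_t$, and of $v_{tt}$ when $k=2$, match at $j\tau$ because the equations determine them from $U(j\tau)$. So the extension lies in $Q\times P$, and $X((j+1)\tau)\le C_2I$ with $C_2$ independent of $j$. Proposition 5 improves this to
$$X((j+1)\tau)\le C_1\big(I+(C_2I)^{3/2}\big)\le2C_1I$$
if $\varepsilon_0$ is small. Induction gives a global solution satisfying (1.3) and (1.4).

Suppose another solution in the class (1.3) agrees with this one up to a time $s\ge0$. By continuity it satisfies the smallness condition of Proposition 6(b) slightly beyond $s$, so the two agree there as well. Hence they agree for all time. ∎

## 5. Decay

It suffices to treat $k=1$. Put $e=\operatorname{div}(qu)$, so that $q_t=-\operatorname{div}u-e$, and define
$$
\begin{aligned}
G&=R\|\nabla q\|^2+\|q_t\|^2+\|\operatorname{curl}u\|^2+\|\nabla\theta\|^2+\|\operatorname{curl}H\|^2,\\
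D&=\|\nabla q\|_1+\|\nabla v\|_2,\\
Z&=\|\nabla q\|+\|\nabla v\|_1+\|U_t\|,\\
b&=\|f\|+\|(qu)_t\|+\|e\|_1 .
\end{aligned}
$$
By (1.4), $\sup D^2+\int_0^\infty D^2\,dt\lesssim I^2$. By (2.5), $G\lesssim D^2$. By (F1) and (2.4), $b\lesssim DZ$.

Coercivity gives $\|\nabla U\|^2\lesssim G+b^2$. Combine this with (2.7) and the equation $v_t+Av=f-BU$, and absorb $b\lesssim IZ$. We obtain
$$
Z^2\lesssim G+\|Av\|^2,\qquad Z^2\lesssim G+\|v_t\|^2.\tag{5.1}
$$

**Step 1: $G$ is almost decreasing.** Since $q_{tt}=-\operatorname{div}(\rho u)_t$ and $(\rho u)_t\cdot n=0$,
$$\frac12\frac d{dt}\|q_t\|^2=(u_t+(qu)_t,\nabla q_t).$$
Test the equations for $u$, $\theta$ and $H$ with $\nabla q_t+\operatorname{curl}\operatorname{curl}u$, $-\Delta\theta$ and $-\Delta H$, respectively. Using (2.6), and noting that the terms $\pm\beta(\operatorname{div}u,\Delta\theta)$ cancel, we get
$$
\begin{aligned}
&\tfrac12G'+\nu\|\nabla\operatorname{div}u\|^2+\mu\|\operatorname{curl}\operatorname{curl}u\|^2+\kappa'\|\Delta\theta\|^2+\eta\|\Delta H\|^2\\
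&\quad=(f_1+(qu)_t,\nabla q_t)+(f_1,\operatorname{curl}\operatorname{curl}u)-\nu(\nabla e,\nabla\operatorname{div}u)-(f_2+\beta e,\Delta\theta)-(f_3,\Delta H).
\end{aligned}
$$
By (2.6), the dissipation on the left is comparable to $\|Av\|^2$, and the right side is $\lesssim b(\|Av\|+b)$. Since $b^2\lesssim D^2(G+\|Av\|^2)$ and $D$ is small,
$$G'+c\|Av\|^2\le CD^2G.$$
As $D^2$ is integrable, Gronwall's inequality gives
$$G(t)+\int_s^t\|Av\|^2\lesssim G(s)\qquad(0\le s\le t).$$
Take $s=0$, and also integrate over $s\in[0,t]$ using $\int_0^\infty G\lesssim I^2$. Together with (5.1), this yields
$$
G(t)+\int_t^{t+\tau}Z^2\lesssim\frac{I^2}{1+t}.\tag{5.2}
$$

**Step 2: time derivatives.** Apply Proposition 6(b) to $U$ and its translate $U(\cdot+h)$. Dividing by $h$ and letting $h\to0$ gives
$$
\sup_{[s,s+\tau]}\|U_t\|^2+\int_s^{s+\tau}\|v_t\|_1^2\lesssim\|U_t(s)\|^2.\tag{5.3}
$$
For $t\ge\tau$, average over $s\in[t-\tau,t]$ and use (5.2). This gives $\|U_t(t)\|^2\lesssim I^2/(1+t)$. For $t\le\tau$ the same bound follows from (1.4). By (5.1) and (5.3),
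$$
Z(t)^2+\int_t^{t+\tau}\|v_t\|_1^2\lesssim\frac{I^2}{1+t}.\tag{5.4}
$$

**Step 3: the density.** By (F1) and (2.4), $\|f\|_1\lesssim I(\|\nabla U\|_1+\|v_t\|_1)$. For small $I$, inequality (3.2) with $k=1$ therefore becomes
$$\frac d{dt}\|\nabla q\|_1^2+c\|\nabla q\|_1^2\lesssim\|v_t\|_1^2+Z^2.$$
Integrating, and using (5.4) on consecutive intervals of length $\tau$, we find
$$\|\nabla q(t)\|_1^2\lesssim I^2e^{-ct}+I^2\sum_{0\le j\le t/\tau}\frac{e^{-c(t-j\tau)}}{1+j\tau}\lesssim\frac{I^2}{1+t}.$$
With (5.4) and $\|U\|_{L^\infty}\lesssim\|\nabla U\|_1$, this proves (1.5). The proof of the Theorem is complete. ∎

## Appendix. The energy inequality needs a constant

This remark is not used above. We show that, for $R\ne1$, the energy under the supremum in (1.4) can exceed its initial value for arbitrarily small data.

Fix $\varphi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\operatorname{div}\varphi\not\equiv0$. For large $\Lambda$, put $y=(x-x_\Lambda)/\Lambda$, with $x_\Lambda$ chosen so that $\varphi(y)$ is supported in $\Omega$. The data
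$$u_0=\epsilon\varphi(y),\qquad q_0=\epsilon(R-1)(\operatorname{div}\varphi)(y),\qquad \theta_0=0,\qquad H_0=0$$
are compatible, and $I\lesssim\epsilon\Lambda^{3/2}$. For $\epsilon$ small depending on $\Lambda$, their energy is $\|U_0\|^2+O(\epsilon^2\Lambda)$.

Write (2.3) as $U_t=\mathcal LU+O_{L^2}(I^2)$, where $\mathcal L$ has constant coefficients and no term of order zero. Then
$$(\mathcal LU_0,U_0)=(R-1)(q_0,\operatorname{div}u_0)-(Av_0,v_0)=c\,\epsilon^2\Lambda^2+O(\epsilon^2\Lambda),\qquad c>0.$$
Also $(U(t),(\mathcal L^*)^2U_0)=O(\epsilon^2\Lambda)$ by (1.4). Testing the equation with $\mathcal L^*U_0$ and then with $U_0$ gives
$$(U(1)-U_0,U_0)=c\,\epsilon^2\Lambda^2+O(\epsilon^2\Lambda)+O_\Lambda(\epsilon^3).$$
Since $\|(q,u)(1)\|^2\ge\|U_0\|^2+2(U(1)-U_0,U_0)$, the energy at time $1$ exceeds the initial energy when $\Lambda$ is large and $\epsilon$ is then taken small.

## References

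- **[ABDG]** C. Amrouche, C. Bernardi, M. Dauge, V. Girault, *Vector potentials in three-dimensional non-smooth domains*, Math. Methods Appl. Sci. 21 (1998), 823–864.
- **[BCD]** H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- **[CHS]** Y. Chen, B. Huang, X. Shi, *Global strong solutions to the compressible magnetohydrodynamic equations with slip boundary conditions in a 3D exterior domain*, arXiv:2112.08111.
- **[CL]** G. Cai, J. Li, *Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains*, arXiv:2102.06348.
- **[CLL]** G. Cai, J. Li, B. Lü, *Global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D exterior domains*, arXiv:2112.05586.
- **[CPW]** Y. Chen, Y. Peng, X. Wang, *Global classical solutions to full compressible magnetohydrodynamic system with large oscillations and vacuum in 3D exterior domains*, arXiv:2211.00055.
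- **[De]** K. Deckelnick, *Decay estimates for the compressible Navier–Stokes equations in unbounded domains*, Math. Z. 209 (1992), 115–130.
- **[Ha]** B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011), 427–460.
- **[Ho]** D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
- **[LLL]** J. Li, J. Li, B. Lü, *Global classical solutions to the full compressible Navier–Stokes system in 3D exterior domains*, arXiv:2208.11925.
- **[LLZ]** H. Liu, T. Luo, H. Zhong, *Global solutions to an initial boundary problem for the compressible 3-D MHD equations with Navier-slip and perfectly conducting boundary conditions in exterior domains*, arXiv:2106.04329.
- **[LM]** J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
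- **[Ma]** A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
- **[MN]** A. Matsumura, T. Nishida, *Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids*, Comm. Math. Phys. 89 (1983), 445–464.
- **[Sh]** Y. Shibata, *New thought on Matsumura–Nishida theory in the $L_p$–$L_q$ maximal regularity framework*, arXiv:2107.11944.
- **[vW]** W. von Wahl, *Estimating $\nabla u$ by div $u$ and curl $u$*, Math. Methods Appl. Sci. 15 (1992), 123–143.
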